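# An Elementary Proof that Immersion Obstructions for Unions of Graph Classes are Computable

Claude

*Autonomous unpublished manuscript*

**Abstract**

A. C. Giannopoulou, I. Salem and D. Zoros proved that the obstruction set of the union of two immersion-closed graph classes can be computed from the obstruction sets of the two classes. Their proof relies on the Unique Linkage Theorem, on the well-quasi-ordering of graphs by immersion, and on the decidability of Monadic Second Order Logic on graphs of bounded tree-width. We give a self-contained proof that uses none of these results. It bounds the number of vertices of the obstructions directly, and its only external tools are Ramsey's Theorem, the Erdős–Szekeres Theorem and Dickson's Lemma.

**Keywords:** Immersions, Obstructions, Intertwines, Linkages

## 1 Introduction

By a theorem of N. Robertson and P. Seymour [15], every immersion-closed graph class $\mathcal C$ is characterized by a finite set $\mathbf{obs}_{\le_{im}}(\mathcal C)$ of forbidden graphs. The theorem gives no way of finding this set, and M. Fellows and M. Langston [6] showed that a membership algorithm for a class is in general not enough to find its obstructions. It is therefore natural to ask which operations on classes preserve our knowledge of their obstructions. Union is the first operation for which this is difficult.

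For minors, unions were treated under an additional hypothesis in [3], and in general by I. Adler, M. Grohe and S. Kreutzer [1]. The underlying combinatorial problem is to bound the size of an *intertwine*, that is, a minimal graph containing two given graphs; see J. Lagergren [13] and the constructive proof of the intertwining conjecture in [14]. For immersions, the problem was solved by A. C. Giannopoulou, I. Salem and D. Zoros [10].

All general solutions known to us have two stages. They first bound the tree-width of an intertwine, using the Unique Linkage Theorem [11, 14] or its consequences. They then apply logical or finite-state methods for bounded tree-width. The first stage contains most of the difficulty. The known proofs of the Unique Linkage Theorem, including the recent one with the best bounds [4], are long and draw on the structure theory of graph minors.

In this paper we prove the theorem of [10] without either stage. The problem reduces to bounding the size of a graph of maximum degree three that is minimal subject to containing two linkages $P$ and $Q$. We study *ladders*, which are families of segments of $P$ joined to each other by many edges. The minimality with respect to $Q$ allows us to add a new segment to any long ladder. The minimality with respect to $P$ prevents a long ladder from having many segments. Hence the graph is small.

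Several ingredients have predecessors. Long decompositions along a linkage, the permutations induced by rerouting, and token games on an auxiliary graph appear in the work of J.-O. Fröhlich, K. Kawarabayashi, T. Müller, J. Pott and P. Wollan [8], and in the earlier work cited there. Token games also appear in [2, 12]. Shortening a graph between two cuts of the same type is the standard argument behind [13]. The alternative between a surface-like situation and one where every pairing can be routed guides the proofs in [11, 14], and Lemma 7 below plays the role of the rerouting theorems on surfaces such as [9]. Our contribution is to grow the ladders directly, and to reduce their analysis to Dickson's Lemma by means of height functions. The resulting bound is computable, but we do not give a formula for it.

The paper is organized as follows. Section 2 contains the definitions and the classical tools. In Section 3 we reduce the computation of the obstructions to a lemma on two linkages. In Section 4 we prove that lemma and conclude the main theorem.

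## 2 Preliminaries

### 2.1 Basics

Graphs are finite and simple, except that the auxiliary graphs denoted by $K$ may have parallel edges. We write $[n]=\{1,\dots,n\}$.

A *model* of $H$ in $G$ consists of an injection $V(H)\to V(G)$ and, for each edge of $H$, a path joining the images of its ends, these paths being pairwise edge-disjoint. Pairwise edge-disjoint walks would serve equally well. If a model exists, then $H$ is an *immersion* of $G$, written $H\le_{im}G$. This is a partial order on isomorphism classes, and $H\le_{im}G$ implies that $H$ has no more vertices and no more edges than $G$.

For a class $\mathcal C$ closed under immersions, $\mathbf{obs}_{\le_{im}}(\mathcal C)$ is the set of $\le_{im}$-minimal graphs outside $\mathcal C$, up to isomorphism. A graph lies outside $\mathcal C$ exactly when some member of this set is an immersion of it.

### 2.2 Linkages

Let $K$ have maximum degree at most 3. A *linkage* in $K$ is a subgraph whose components are paths, where both ends of each path have degree 1 in $K$. Its *order* is its number of paths. Two linkages are *equivalent* if they join the same pairs of vertices.

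### 2.3 Ramsey-type Tools

We use three classical facts.

- **Ramsey's Theorem** [16]. For all $c$ and $L$ one can compute $n$ such that every $c$-coloring of the pairs of an $n$-set has a monochromatic $L$-subset.
- **The Erdős–Szekeres Theorem** [7]. Every sequence of $M^2$ distinct numbers has a monotone subsequence of length $M$.
- **Dickson's Lemma** [5]. The coordinatewise order on $\mathbb N^d$ has no infinite antichain.

Ramsey's Theorem will be applied in the following form. To *divide* a directed path into $L$ *pieces* is to partition its vertices into $L$ nonempty consecutive subpaths, numbered in the direction of the path.

**Lemma 1.** *For all $k$, $r$ and $L\ge3$ one can compute $n$ such that the following holds. Let $\mathcal R$ be a family of disjoint subpaths of a linkage $P$ of order at most $k$. Suppose we are given $n$ lists of $r$ members of $\mathcal R$, with repetitions allowed within a list but with no member in two lists.*

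*Then there are $L$ of these lists, $z_1,\dots,z_L$, and at most $r$ disjoint directed subpaths of $P$, called tracks, each divided into $L$ pieces, with this property: for every $a\in[r]$ there is one track whose $t$-th piece contains $z_t(a)$ for all $t\in[L]$.*

*Proof.* Order $\mathcal R$ by running through the paths of $P$ one after another. By the pigeonhole principle and Ramsey's Theorem we can choose $z_1,\dots,z_L$ so that the path of $P$ containing $z_t(a)$ depends only on $a$, and the comparison of $z_s(a)$ with $z_t(b)$ depends only on $a$, $b$ and the sign of $s-t$. Each sequence $(z_t(a))_t$ is then strictly monotone. Let $I_a$ be the shortest subpath of $P$ containing its terms.

Write $a\sim b$ if $z_s(a)<z_t(b)$ and $z_s(b)<z_t(a)$ for all $s<t$, or if both inequalities are reversed for all $s<t$. In that case $z_2(b)$ lies between $z_1(a)$ and $z_3(a)$, so $I_a$ meets $I_b$, and the two sequences move in the same direction. The relation $\sim$ is an equivalence. Indeed, if $a\sim b\sim c$, say with increasing sequences, then $z_1(a)<z_2(b)<z_3(c)$ and $z_1(c)<z_2(b)<z_3(a)$.

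If $a\not\sim b$, then $z_s(a)$ and $z_t(b)$ compare in the same way for all $s\ne t$. They do so for $s=t$ as well, because $z_2(a)$ lies between $z_1(a)$ and $z_3(a)$. Hence $I_a\cap I_b=\emptyset$.

For each class of $\sim$, take the union of its paths $I_a$ as a track, directed by increasing $t$. On this track the entries of $z_s$ precede those of $z_t$ whenever $s<t$, which gives the pieces. $\square$

## 3 Computing Immersion Obstruction Sets

We begin with the combinatorial statement on which the computation rests. It is proved in Section 4.

**Lemma 2.** *There is a computable function $f$ such that the following holds. If $P$ and $Q$ are linkages of order at most $k$ in a graph $K$ of maximum degree at most 3, then $K$ has linkages $P'$ and $Q'$, equivalent to $P$ and $Q$ respectively, such that $P'\cup Q'$ has at most $f(k)$ vertices of degree 3.*

**Lemma 3.** *Given graphs $H_1$ and $H_2$, one can compute a bound on the number of vertices of every graph $G$ that is $\le_{im}$-minimal subject to $H_1\le_{im}G$ and $H_2\le_{im}G$.*

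*Proof.* Let $k=\max\{1,|E(H_1)|,|E(H_2)|\}$ and $s=2f(k)+2k$. Fix models of $H_1$ and $H_2$ in $G$. We build a graph $K$.

- For each edge $e=uv$ of $G$, take two vertices $(e,u)$ and $(e,v)$ and join them by an edge, the *copy* of $e$.
- For each path $W=v_0e_1v_1\dots e_pv_p$ of each model, add a new edge between $(e_i,v_i)$ and $(e_{i+1},v_i)$ for $0<i<p$. Also attach new leaves $(W,v_0)$ and $(W,v_p)$ to $(e_1,v_0)$ and $(e_p,v_p)$. The two models receive separate new edges and leaves.

Each model uses an edge of $G$ at most once. Thus $K$ has maximum degree at most 3, and the models become linkages $P$ and $Q$ of order at most $k$. The projection $(\cdot,v)\mapsto v$ sends the copy of $e$ to $e$ and collapses all other edges. It therefore sends edge-disjoint paths of $K$ to edge-disjoint walks of $G$.

Take $P'$ and $Q'$ from Lemma 2. Cutting $P'\cup Q'$ at its vertices of degree 3 leaves at most $(3f(k)+4k)/2\le s$ paths, and every path of $P'$ or $Q'$ is a concatenation of some of them. Project these paths to $G$ and shorten each resulting walk to a path, possibly trivial, with the same ends. We obtain a family $\mathcal W$ of at most $s$ edge-disjoint paths in $G$. Concatenating in the same way as in $P'$ and $Q'$ shows the following.

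> $(*)$ If a graph on $V(G)$ has edge-disjoint paths with the same pairs of ends as the members of $\mathcal W$, then it contains $H_1$ and $H_2$ as immersions.

By minimality, every edge of $G$ lies on a member of $\mathcal W$, so $G$ has maximum degree at most $2s$. Suppose that some $W\in\mathcal W$, with ends $u$ and $v$, has more than $4s+2$ vertices. Then $W$ has an inner vertex $z$ adjacent to neither $u$ nor $v$. Replace the edges of $W$ by the two edges $uz$ and $zv$. The result is a simple graph, is an immersion of $G$, and has fewer edges. By $(*)$, this contradicts minimality.

Finally, every isolated vertex of $G$ is the image of a vertex of $H_1$ or $H_2$. Hence $|V(G)|\le |V(H_1)|+|V(H_2)|+s(4s+2)$. $\square$

**Observation 1.** *Given $\mathbf{obs}_{\le_{im}}(\mathcal C_1)$, $\mathbf{obs}_{\le_{im}}(\mathcal C_2)$ and a bound $n$ on the number of vertices of the obstructions of $\mathcal C_1\cup\mathcal C_2$, one can compute these obstructions.*

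Indeed, immersion can be tested by exhaustive search, and hence so can membership in $\mathcal C_1\cup\mathcal C_2$. We list the graphs outside this class with at most $n$ vertices and keep the $\le_{im}$-minimal ones.

## 4 Size Bounds for the Obstructions

In this section we prove Lemma 2. Fix $k\ge1$. Among the linkages equivalent to $P$ and $Q$, choose a pair whose union has as few edges as possible. Rename them $P$ and $Q$, and replace $K$ by their union. Suppress the vertices of degree 2. This creates no loop, and affects neither the minimality nor the number of vertices of degree 3.

Now every vertex has degree 1 or 3, and each vertex of degree 3 lies on both $P$ and $Q$. We have the following two properties.

**(A)** *The only linkage equivalent to $P$ is $P$ itself.*

**(B)** *Every linkage equivalent to $Q$ contains all edges outside $P$.*

Property (B) is immediate from minimality. For (A), let $P'$ be equivalent to $P$. By minimality, both $P$ and $P'$ contain all edges outside $Q$. Their symmetric difference is thus a subgraph of the forest $Q$ with all degrees even, so it has no edges.

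A *chord* is an edge outside $P$ with both ends on $P$. The chords form a matching. Every other edge outside $P$ is incident with an end of $Q$, so there are at most $2k$ such edges. All numbers that we compute below may depend on $k$, but not on $K$.

### 4.1 Ladders

**Definition 1.** *Let $T$ be a graph. A $T$-ladder of length $M$ consists of disjoint directed subpaths $R_v$ of $P$, for $v\in V(T)$, called rails. Each rail is divided into pieces $R_v^1,\dots,R_v^M$, and for every edge $uv$ of $T$ and every $t\in[M]$ some chord joins $R_u^t$ to $R_v^t$.*

We regard a ladder as the graph formed by its rails and all chords with both ends on rails. Its $t$-th *section* is the subgraph of this graph induced by the $t$-th pieces. We obtain new ladders by merging consecutive sections, by keeping an interval of sections, or by passing to a subgraph of $T$.

A walk in a ladder is *forward* if it follows rail edges only in their direction. Chords may be traversed either way. By using one chord in each of $d$ successive sections, we get the following.

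**Observation 2.** *If $T$ has a $u$–$v$ path with $d$ edges and $t>s+d$, then there is a forward walk from every vertex of $R_u^s$ to every vertex of $R_v^t$, using only the rails of that path.*

A *height function* on a ladder or a section is a real function on its vertices that strictly increases along each rail and has equal values at the two ends of each of its chords.

**Lemma 4.** *In a ladder with at most $m$ rails and length at least $m!$, some section has a height function.*

*Proof.* If a section has no forward cycle, then contracting its chords gives an acyclic digraph, and a topological ordering gives a height function. So suppose that every section $t$ contains a forward cycle $C_t$. As the chords form a matching, $C_t$ alternates between chords and nontrivial segments of rails.

In section $t$, take the pieces of the rails, delete the rail edges of $C_t$, and add the chords of $C_t$, directed against the traversal of $C_t$. The inner vertices of the deleted segments become isolated, and all other vertices keep their in-degree and out-degree. We thus obtain disjoint paths from the first vertices of the pieces to their last vertices, avoiding the rail edges of $C_t$. These paths induce a permutation $\sigma_t$ of the rails.

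Two of the $m!+1$ products $\sigma_t\cdots\sigma_1$, for $0\le t\le m!$, are equal. Hence $\sigma_j\cdots\sigma_i$ is the identity for some $i\le j$. Using the new paths in sections $i,\dots,j$ gives a linkage that is equivalent to $P$ and misses an edge of $P$. This contradicts (A). $\square$

The next lemma is the only place where we use (B).

**Lemma 5.** *For all $m$ and $M$ one can compute $M'$ such that the following holds. If there is a $T$-ladder of length $M'$ for a tree $T$ with $m$ vertices, then there is a $T^+$-ladder of length $M$ for a tree $T^+$ with $m+1$ vertices.*

*Proof.* Put
$$\ell=(k+1)^m+2m+1,\qquad q=2k+m(k+m)M^2,\qquad M'=m!\,\ell q.$$
Merge the sections into $m!$ groups of $\ell q$ and apply Lemma 4. One group is a $T$-ladder $\mathcal L$ of length $\ell q$ that has a height function. An *exit* is an edge outside $P$ with exactly one end in $\mathcal L$.

*Claim* 1. Among any $\ell$ consecutive sections of $\mathcal L$, one is incident with an exit.

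*Proof of Claim 1.* Suppose not, and number these sections $1,\dots,\ell$. On one fixed rail, pick a vertex in each of the sections $m+1,\dots,\ell-m$. This gives $(k+1)^m+1$ distinct heights. By Observation 2, each of them is larger than all heights in section 1 and smaller than all heights in section $\ell$.

For each such height $h$, every rail $R_v$ has a unique edge $e_v(h)$ going from height at most $h$ to height greater than $h$. Record, for each $v$, which path of $Q$ contains $e_v(h)$, if any. There are at most $(k+1)^m$ possible records, so two heights $h<h'$ have the same record.

Let $Y$ be the set of vertices of $\mathcal L$ with height in $(h,h']$. It is nonempty and consists of inner vertices of rails, lying in our $\ell$ sections. Each vertex of $Y$ is incident with an edge outside $P$. This edge is not an exit, so it is a chord with both ends in $Y$. Consequently the edges leaving $Y$ are exactly the edges $e_v(h)$ and $e_v(h')$ of the rails that meet $Y$.

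Modify each path $W$ of $Q$ as follows. Delete its vertices in $Y$. Then, for each $v$ whose record is $W$, add the segment of $R_v$ from $e_v(h)$ to $e_v(h')$, including these edges. The modified subgraphs are pairwise disjoint, and in each of them only the two original ends have odd degree. So they contain a linkage equivalent to $Q$. This linkage avoids the chords in $Y$, contradicting (B). $\square$

By Claim 1 there are exits from $q$ different sections, and at least $m(k+m)M^2$ of them are chords. Deleting the rails from $P$ leaves at most $k+m$ paths. Hence $M^2$ of these chords join the same rail $R_v$ to the same remaining path $R$. By the Erdős–Szekeres Theorem, we can direct $R$ so that $M$ of the chords occur in the same order on $R_v$ and on $R$. Merge the sections of $\mathcal L$, and divide $R$, so that the $t$-th of these chords joins the $t$-th pieces. Then $R$ is the rail of a new leaf attached to $v$. $\square$

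### 4.2 Diagrams

We now show that a long ladder over a tree has few rails. For this we record how $P$ connects the ends of the rails.

**Definition 2.** *A diagram on $[2N]$ is a partition of $[2N]$ into pairs, each designated as an arc or as a demand. The partner of $x$ is denoted by $x^*$.*

- *A solution is a set $S$ of disjoint pairs from $[2N]$ such that the two points of each demand are joined by a path made of pairs of $S$ and arcs. The solution uses the arcs on these paths.*
- *A solution is non-crossing if it has no two pairs $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$.*
- *The diagram is tight if it has a non-crossing solution and every non-crossing solution uses all arcs.*
- *A number $x\in[2N-1]$ is a break unless $x$ and $x+1$ lie in distinct arcs and $|x^*-(x+1)^*|=1$.*

Consider a ladder of length at least 2 with rails $R_1,\dots,R_N$. Give the first vertex of $R_i$ the number $i$, and its last vertex the number $2N+1-i$. Follow a path of $P$ that meets the rails. The first and last rail ends on it form a demand, and each subpath between two successive rails gives an arc. This defines the *diagram of the ladder*. It has at most $k$ demands, and the pairs $\{i,2N+1-i\}$ form a non-crossing solution.

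**Observation 3.** *If $S$ is a solution of the diagram of a ladder, and the pairs of $S$ can be joined by disjoint paths in the ladder, then $S$ uses all arcs.*

Indeed, these paths combine with the used arcs, and with the initial and final parts of the paths of $P$, to give a linkage equivalent to $P$. If an arc is unused, then this linkage differs from $P$, contrary to (A).

Let the *star* be $K_{1,2k+1}$. Let the *fork* be the tree obtained from a path with $4k+1$ vertices by attaching a leaf to its middle vertex. We write $T_N$ for the path with vertices $1,\dots,N$ in this order.

**Lemma 6.**

1. *One can compute $M_0\ge2$ such that there is no $T$-ladder of length at least $M_0$ when $T$ is the star or the fork.*
2. *For every $N$ one can compute $M_1(N)\ge2$ such that the diagram of every $T_N$-ladder of length at least $M_1(N)$ is tight.*

*Proof.* To join the pairs of a set $S$ in a $T$-ladder, put a token on $v\in V(T)$ whenever the first vertex of $R_v$ occurs in $S$. Let the tokens travel along their rails. In each section one chord can be used, either to slide a token to a free neighbor in $T$, or to join two adjacent tokens, which then disappear. The same can be done backwards, starting from the last vertices of the rails. It therefore suffices to carry out three steps:

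- eliminate the pairs of two first vertices, working from the front;
- eliminate the pairs of two last vertices, working from the back;
- slide the remaining front tokens to the positions of their partners.

If this is possible, then the number of sections needed is bounded computably in terms of $|V(T)|$, since a shortest sequence of moves never repeats a placement.

(1) In both trees, any placement of at most $2k$ labelled tokens can be changed into any other by slides. In the star, first move any token off the center. Some leaf is then free, and any token can be moved to any free leaf, so all placements can be reached.

In the fork, gather the tokens on one of the two legs of $2k$ vertices. Two consecutive tokens can be exchanged: move the tokens ahead of them to the other leg, park the first on the extra leaf while the second passes, and bring all of them back in the new order. Since slides are reversible, all placements can be reached.

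Thus the three steps can be carried out when $S$ is the set of demands. This solution uses no arc. But there is an arc, as there are more than $k$ rails. This contradicts Observation 3.

(2) Let $S$ be a non-crossing solution. If some remaining pair consists of two first vertices, then an innermost such pair has no token between its two tokens, and can be eliminated. The same holds at the back. The pairs that remain occur in the same order at the front and at the back, so the third step is possible on a path. By Observation 3, $S$ uses all arcs. $\square$

**Lemma 7.** *For every $b$ one can compute $N$ such that no tight diagram on $[2N]$ has at most $b$ breaks.*

*Proof.* Take a diagram with at most $b$ breaks, and cut between $x$ and $x+1$ at every break $x$. This gives at most $b+1$ intervals, called *blocks*. Each point of a demand is a block by itself.

If $x$ is not a break, then neither is $\min\{x^*,(x+1)^*\}$. Hence $x\mapsto x^*$ maps each block monotonically onto a block. The image is a different block, since otherwise the two middle points would be partners and would form a break.

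The *shape* of the diagram specifies the number of blocks, which blocks are paired, which of these pairs are demands, and which are matched in reverse order. There are finitely many shapes, and a diagram is determined by its shape and its vector of block sizes.

Suppose that $D\ne D'$ have the same shape and that each block of $D$ is at most as large as the corresponding block of $D'$. Then $D$ arises from $D'$ by deleting some arcs and renumbering. A non-crossing solution of $D$ gives one of $D'$ that avoids the deleted arcs, so $D$ and $D'$ are not both tight. By Dickson's Lemma, each shape has only finitely many tight diagrams.

The required $N$ therefore exists. For each candidate $N$ the condition can be checked by exhaustive search, so we find one by trying $N=1,2,\dots$ $\square$

To apply Lemma 7, we need a bound on the number of breaks that does not depend on $N$.

**Lemma 8.** *One can compute $b$ such that, for every $N$, the diagram of every $T_N$-ladder of length at least $8k+2$ has at most $b$ breaks.*

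*Proof.* The *window* of $i$ is the sequence of rails $R_{i-4k},\dots,R_{i+4k}$. We call $R_h$ and $R_{h+1}$ *neighboring* rails. Ignore the breaks $x$ for which $x$ or $x+1$ lies in a demand. Ignore also those for which one of $x,\ x+1,\ x^*,\ (x+1)^*$ is an end of a rail $R_h$ with $h\le4k$ or $h>N-4k$. Only $O(k)$ breaks are ignored.

For any other break $x$, let $R_i,\ R_{i'},\ R_j,\ R_{j'}$ be the rails with ends $x,\ x+1,\ x^*,\ (x+1)^*$, respectively. Then $|i-i'|=1$, and $x$ and $x+1$ are both first vertices or both last vertices. Associate with $x$ the list of $r=4(8k+1)$ rails formed by the windows of $i,i',j,j'$.

Each rail occurs in the lists of at most $2r$ breaks. So if the number of breaks exceeds a computable bound $b$, then there are enough pairwise disjoint lists to apply Lemma 1 with $L=\max\{r!,M_0\}$. Assume that this is the case.

Let $T'$ be the graph on the resulting tracks in which two tracks are adjacent if they contain neighboring rails of a listed window. By Lemma 1, the same adjacencies arise from each of the $L$ lists. Thus the tracks are the rails of a $T'$-ladder of length $L$. We keep the word *rail* for the rails of the original ladder.

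By Lemma 6, $T'$ contains no fork. By Lemma 4, some section of the $T'$-ladder has a height function. Fix this section and the break $x$ whose list lies in it. We will show that $x$ is not a break.

*Claim* 2. In each of the four windows, the height increases along all rails or decreases along all rails. Moreover, the rails of a window lie on distinct tracks.

*Proof of Claim 2.* The height is strictly monotone on each listed rail. Two neighboring rails are joined by two chords that occur in the same order on both, so they are monotone in the same sense. This proves the first assertion.

Suppose that the height increases along the rails of the window; the other case is symmetric. By Observation 2, the window contains a forward walk of the original ladder from the first vertex of any rail to the last vertex of any other. The height never decreases along this walk. So the intervals of heights spanned by any two rails of the window intersect. Distinct rails on one track span disjoint intervals. $\square$

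*Claim* 3. The track of the central rail of each window has exactly two neighbors in $T'$, namely the tracks of its two neighboring rails.

*Proof of Claim 3.* By Claim 2, the tracks of the window form a path $A_{-4k},\dots,A_{4k}$ in $T'$. A third neighbor of $A_0$ outside $A_{-2k},\dots,A_{2k}$ would give a fork. Otherwise, by symmetry, a third neighbor is some $A_d$ with $2\le d\le2k$. Then the path $A_{-2k},\dots,A_0,A_d,\dots,A_{d+2k-1}$, together with $A_1$, is a fork. $\square$

The rails $R_i$ and $R_j$ are joined by an arc, and they lie on the same track $A$. For otherwise the corresponding arcs of all $L$ lists would be disjoint subpaths of $P$ joining the same two disjoint subpaths of $P$, which is impossible. Likewise, $R_{i'}$ and $R_{j'}$ lie on the same track $B$. The tracks $A$ and $B$ are distinct by Claim 2, and they are adjacent in $T'$. In particular, $x$ and $x+1$ lie in distinct arcs.

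Replacing the height by its negative if necessary, assume that $x$ is the upper end of $R_i$. By Claim 2, $x+1$ is the upper end of $R_{i'}$. Hence $R_j$ is the next rail above $R_i$ on $A$, and $R_{j'}$ is the next rail above $R_{i'}$ on $B$. Their lower ends are $x^*$ and $(x+1)^*$.

By Claim 3, some rail $U$ neighboring $R_j$ lies on $B$, and some rail $U'$ neighboring $R_{j'}$ lies on $A$. We have $U\ne R_{i'}$, since otherwise the window of $i'$ would contain both $R_i$ and $R_j$, contrary to Claim 2. Also, a chord between $R_j$ and $U$ is higher than a chord between $R_i$ and $R_{i'}$. So $U$ lies above $R_{i'}$, and therefore $U$ equals $R_{j'}$ or lies above it. Symmetrically, $U'$ equals $R_j$ or lies above it.

Suppose that $|j-j'|\ne1$. Then $U$ lies above $R_{j'}$ and $U'$ lies above $R_j$. Take a chord $e$ between $R_j$ and $U$, and a chord $e'$ between $R_{j'}$ and $U'$. Their ends on $B$ show that $e$ is higher than $e'$, while their ends on $A$ show that $e'$ is higher than $e$. This is impossible.

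Hence $|j-j'|=1$. By Claim 2, the lower ends $x^*$ and $(x+1)^*$ are both first vertices or both last vertices, so $|x^*-(x+1)^*|=1$. Thus $x$ is not a break, a contradiction. $\square$

*Proof of Lemma 2.* Compute $b$ from Lemma 8 and then $N$ from Lemma 7. Put
$$M=\max\{M_0,\ M_1(N),\ 8k+2\}.$$
There is no ladder of length $M$ over the star, by Lemma 6(1). There is none over $T_N$ either, because its diagram would be tight by Lemma 6(2) and would have at most $b$ breaks by Lemma 8.

Every tree with $m=(2k+1)^N$ vertices contains the star or a path with $N$ vertices. So there is no ladder of length $M$ over any such tree. By $m-1$ applications of Lemma 5, we can compute $M^*$ such that there is no ladder of length $M^*$ with a single rail.

Any path of $P$ with at least $M^*$ vertices would be such a ladder. As all vertices of degree 3 lie on $P$, we may take $f(k)=kM^*$. $\square$

The main theorem now follows.

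**Theorem 1.** *There is an algorithm that, given $\mathbf{obs}_{\le_{im}}(\mathcal C_1)$ and $\mathbf{obs}_{\le_{im}}(\mathcal C_2)$ for immersion-closed graph classes $\mathcal C_1$ and $\mathcal C_2$, computes $\mathbf{obs}_{\le_{im}}(\mathcal C_1\cup\mathcal C_2)$.*

*Proof.* Every obstruction $G$ of the union contains some $H_1\in\mathbf{obs}_{\le_{im}}(\mathcal C_1)$ and some $H_2\in\mathbf{obs}_{\le_{im}}(\mathcal C_2)$ as immersions. Any graph containing both lies outside the union, so $G$ is minimal with this property. Applying Lemma 3 to the finitely many pairs $(H_1,H_2)$, we compute a bound on $|V(G)|$. Observation 1 completes the proof. $\square$

## 5 Conclusions and further work

We have shown that the immersion obstructions of a union of two classes, and hence of any finite union, can be computed by exhaustive search up to a computable size. The proof does not assume that the resulting set is finite; this follows from Lemma 3.

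The only bound that is found by search is the one in Lemma 7. An explicit estimate there would give an explicit bound on the size of the obstructions.

It would also be interesting to extend the argument to minors and to the Unique Linkage Theorem itself. The first difficulty is that a vertex may then be incident with several chords, whereas Lemma 4 uses the fact that the chords form a matching.
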